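# MAXIMAL REACH OF TRANSVERSE POLARIZATION IN CONSTRAINING SCALAR AND TENSOR INTERACTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive process-independent bounds on the sensitivity of an $e^+e^-$ experiment to the interference of chirality-violating interactions with the standard model, and nearly attain the most general of them in $e^+e^-\to t\bar t$. For $\sqrt s=500$ GeV, $500\ {\rm fb}^{-1}$, and 80% $e^-$ and 60% $e^+$ polarization, no orientation of the beam spins and no measurement can probe a CP-violating scalar (tensor) contact interaction beyond $\Lambda\approx32.1$ (40.7) TeV. With transverse polarization and ideally measured top spins, two explicit asymmetries reach 31.7 (39.0) TeV. Earlier helicity asymmetries reach 17 (24) TeV with ideal spin measurement, and the spin-summed azimuthal asymmetry reaches 7 (4) TeV. With top decays as the spin analysers, we obtain 21 (27) TeV.

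&nbsp;

A linear collider equipped with spin rotators can run with transverse polarization (TP). Scalar and tensor couplings of the electron then interfere with the standard model (SM) amplitude even for $m_e=0$ [1]. How much can be learnt from this interference, and which observables extract it? We address both questions here.

For $e^+e^-\to t\bar t$ at 500 GeV with $500\ {\rm fb}^{-1}$, a CP-odd azimuthal asymmetry probes one combination of the scalar and tensor couplings $S$ and $T$ up to a scale of about 7 TeV [2,3]. The scalar interference for an arbitrary top polarization vector was computed in ref. [4]. The strongest direct projections known to us are those of ref. [5], which assumes ideally measured top helicity. They are $2.3\times10^{-3}\ {\rm TeV}^{-2}$ for ${\rm Im}\,S$ and $1.2\times10^{-3}\ {\rm TeV}^{-2}$ for ${\rm Im}\,T$, with fully polarized beams. Ref. [6] extended that analysis to the spin bases of Parke and Shadmi [7], whose axes lie in the scattering plane. More recently, the $t\bar t$ spin state has been studied with TP in the SM [8] and with contact interactions and polarized beams [9].

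Our statistical tools are optimal observables [10] and the Braunstein–Caves argument for the quantum Cramér–Rao bound [11]. The quantum bound has been applied to $\tau$ pairs in refs. [12,13]. We work at tree level and to first order in the new couplings, with $m_e=0$ and statistical errors only.

We begin with an arbitrary final state. Let the electron move along $z$. The initial spin space has a basis consisting of the singlet $|0\rangle$ and the Cartesian triplet $|x\rangle,|y\rangle,|z\rangle$. A spin state of a fermion pair will be written $(Y_0,\vec Y)$ in this basis. The operators $O_\mp=\frac12(\vec\sigma_1\mp\vec\sigma_2)\cdot\vec N$ act as

$$O_-(Y_0,\vec Y)=(\vec N\cdot\vec Y,\;Y_0\vec N),\qquad O_+(Y_0,\vec Y)=(0,\;i\vec N\times\vec Y).\tag{1}$$

Suppose that $e^-$ and $e^+$ have signed polarizations $P_1$ and $P_2$ along $x$, and put $P_\pm=P_1\pm P_2$, $Q_\pm=1\pm P_1P_2$. By eq. (1), their density matrix is

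$$4\rho=Q_+\big(|y\rangle\langle y|+|z\rangle\langle z|\big)+Q_-\big(|x\rangle\langle x|+|0\rangle\langle0|\big)+\big(iP_+|z\rangle\langle y|+P_-|0\rangle\langle x|+{\rm h.c.}\big).\tag{2}$$

Write the amplitude as $M=A+B$, normalized so that ${\rm tr}\,M\rho M^\dagger$ is the cross section. The SM part $A$ acts only on the chirality-conserving subspace $C$, spanned by $|x\rangle,|y\rangle$. The new part $B$ acts only on the subspace $V$, spanned by $|0\rangle,|z\rangle$. Let $\sigma_0$ and $\sigma_z$ be the cross sections from these last two states.

A measurement assigns to each outcome a positive operator $E$, with $\int E\le1$. For integrated luminosity $L$, the SM event density and its first-order change are

$$n_0=L\,{\rm tr}(EA\rho_{CC}A^\dagger),\qquad n_1=2L\,{\rm Re}\,{\rm tr}(EB\rho_{VC}A^\dagger).$$

With large statistics, an asymmetry or a likelihood fit reduces to a sum of weights $w$ over events. Its squared significance is

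$$\chi^2=\frac{(\int wn_1)^2}{\int w^2n_0}\le\int\frac{n_1^2}{n_0}.\tag{3}$$

Define $K=\rho_{VC}\rho_{CC}^{-1}\rho_{CV}$. The Schwarz inequality for the operators $E^{1/2}B\rho_{VC}\rho_{CC}^{-1/2}$ and $E^{1/2}A\rho_{CC}^{1/2}$ gives $n_1^2\le4Ln_0\,{\rm tr}(EBKB^\dagger)$. Hence, for any beam state and any measurement,

$$\chi^2\le4L\,{\rm tr}(BKB^\dagger).\tag{4}$$

For the state (2) this reads

$$\chi^2\le L\left(\frac{P_+^2}{Q_+}\,\sigma_z+\frac{P_-^2}{Q_-}\,\sigma_0\right).\tag{5}$$

A term with $Q_\pm=0$ is to be omitted, since its block is then absent from $\rho$.

Could the bound be raised by tilting the spins towards the beam axis? In this paragraph, let the beams have degrees of polarization $0<P_i<1$, with longitudinal parts $\ell_i$ and transverse magnitudes $t_i$, and put $\delta_i=1-P_i^2$. We use the block-inversion identity $\rho_{VV}-K=[(\rho^{-1})_{VV}]^{-1}$. Here $\rho^{-1}$ is $16/(\delta_1\delta_2)$ times the density matrix with both polarization vectors reversed. In the basis $\uparrow\downarrow,\downarrow\uparrow$, with the spin azimuths absorbed in the phases, this gives

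$$4K=\begin{pmatrix}(1-r)(1+\ell_1)(1-\ell_2)&(1+r)t_1t_2\\(1+r)t_1t_2&(1-r)(1-\ell_1)(1+\ell_2)\end{pmatrix},\qquad\frac1r=1+\frac{t_1^2}{\delta_1}+\frac{t_2^2}{\delta_2}.$$

Assume that $B|0\rangle$ and $B|z\rangle$ are orthogonal, as they will be below. Maximizing (4) over the azimuths and the signs of $\ell_i$ gives $\chi^2\le L(\sigma_0+\sigma_z)F$, where

$$F=(1-r)(1+|\ell_1\ell_2|)+\eta(1+r)t_1t_2,\qquad\eta=\frac{|\sigma_0-\sigma_z|}{\sigma_0+\sigma_z}.$$

With a subscript 0 denoting the value of $F$ or $r$ at $\ell_i=0$,

$$F-F_0=(1-r)|\ell_1\ell_2|-(r-r_0)(1-\eta t_1t_2)-\eta(1+r_0)(P_1P_2-t_1t_2).$$

Now $r-r_0=rr_0\sum\ell_i^2/\delta_i\ge r_0^2\sum\ell_i^2/\delta_i$. Also $t_1t_2\le P_1P_2(1-\sum\ell_i^2/2P_i^2)$, by the inequality of arithmetic and geometric means. Therefore

$$F-F_0\le(1-r_0)|\ell_1\ell_2|-C_1\ell_1^2-C_2\ell_2^2,\qquad C_i=\frac{r_0^2(1-\eta P_1P_2)}{\delta_i}+\frac{\eta(1+r_0)P_1P_2}{2P_i^2}.$$

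The right-hand side is also the second-order expansion of $F-F_0$. Thus pure TP gives the global maximum of the bound *if and only if*

$$2\sqrt{C_1C_2}\ge1-r_0.\tag{6}$$

In that case eq. (5), with the better relative sign of $P_1$ and $P_2$, covers all spin orientations. Since the right-hand side of (3) adds over runs, it also covers every division of the luminosity among them.

A stronger bound holds with TP if the measurement is *covariant*, that is, if rotations about the beam axis map its outcomes into one another. This class contains all the Parke–Shadmi bases and the measurement of all final-state momenta. Cuts and detector smearing can only lower $\int n_1^2/n_0$, so the bound applies after them too. It is

$$\chi^2\le\frac{L}{\sqrt{Q_+}+\sqrt{Q_-}}\left(\frac{P_+^2}{\sqrt{Q_+}}\,\sigma_z+\frac{P_-^2}{\sqrt{Q_-}}\,\sigma_0\right).\tag{7}$$

To prove it, refine the outcomes to rank one, $E=|\psi\rangle\langle\psi|$, which cannot lower $\int n_1^2/n_0$. Under a rotation of $\psi$ by $\phi$, the amplitudes $b_0=\langle\psi|B|0\rangle$ and $b_z=i\langle\psi|B|z\rangle$ are constant, while the two SM amplitudes rotate as a vector. With a suitable overall phase and origin of $\phi$,

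$$\langle\psi|A|y\rangle=p\cos\phi+iq\sin\phi,\qquad\langle\psi|A|x\rangle=-p\sin\phi+iq\cos\phi,$$

with $p,q$ real. Put $\nu_1^2=Q_+p^2+Q_-q^2$, $\nu_2^2=Q_+q^2+Q_-p^2$, and

$$X_1=P_+p\,{\rm Re}\,b_z+P_-q\,{\rm Im}\,b_0,\qquad X_2=P_+q\,{\rm Im}\,b_z-P_-p\,{\rm Re}\,b_0.$$

Then

$$\int\frac{d\phi}{2\pi}\frac{n_1^2}{n_0}=L\int\frac{d\phi}{2\pi}\frac{(X_1\cos\phi+X_2\sin\phi)^2}{\nu_1^2\cos^2\phi+\nu_2^2\sin^2\phi}=L\sum_{i=1,2}\frac{X_i^2}{\nu_i(\nu_1+\nu_2)}.$$

The Schwarz inequality gives $\nu_1\nu_2\ge\sqrt{Q_+Q_-}\,(p^2+q^2)$, so that

$$\nu_1(\nu_1+\nu_2)\ge\big(\sqrt{Q_+}+\sqrt{Q_-}\big)\big(\sqrt{Q_+}\,p^2+\sqrt{Q_-}\,q^2\big).$$

It also gives

$$X_1^2\le\big(\sqrt{Q_+}\,p^2+\sqrt{Q_-}\,q^2\big)\left[\frac{P_+^2({\rm Re}\,b_z)^2}{\sqrt{Q_+}}+\frac{P_-^2({\rm Im}\,b_0)^2}{\sqrt{Q_-}}\right].$$

The term $i=2$ is bounded in the same way, with $p\leftrightarrow q$ and ${\rm Re}\leftrightarrow{\rm Im}$. Adding the two terms and summing over outcomes proves (7). With only one beam polarized, (7) is exactly half of (5).

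We now turn to $e^+e^-\to t\bar t$. In the normalization of refs. [2,3,5], with $S=S_{RR}$ and $T=T_{RR}$, the gauge-invariant scalar and tensor operators of dimension 6 give

$${\cal L}^{4F}=S(\bar eP_Re)(\bar tP_Rt)+\tfrac12T(\bar e\sigma_{\mu\nu}P_Re)(\bar t\sigma^{\mu\nu}P_Rt)+{\rm h.c.}\tag{8}$$

Let $\hat k$ be the top direction, and define

$$m=\frac{2m_t}{\sqrt s},\qquad\beta=\sqrt{1-m^2},\qquad D=1-(1-m)\hat k\hat k^T,\qquad\vec d=mD^{-1}\hat z.$$

In the Dirac representation, a top bilinear $\bar u\Gamma v$ is $\sqrt s$ times the matrix element of $Y_0+\vec\sigma\cdot\vec Y$ between two-component spinors, with

| $\Gamma$ | $1$ | $\gamma_5$ | $\vec\gamma\cdot\vec e$ | $\vec\gamma\cdot\vec e\,\gamma_5$ | $\vec\alpha\cdot\vec e$ | $\vec\alpha\cdot\vec e\,\gamma_5$ |
|---|---|---|---|---|---|---|
| $Y_0$ | $0$ | $1$ | $0$ | $0$ | $0$ | $-\beta\hat k\cdot\vec e$ |
| $\vec Y$ | $-\beta\hat k$ | $0$ | $D\vec e$ | $i\beta\hat k\times\vec e$ | $mD^{-1}\vec e$ | $0$ |

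The electron bilinears follow by conjugation, with $\hat k=\hat z$ and $m\to0$. For the tensor term we use $\frac12\sigma_{\mu\nu}P\otimes\sigma^{\mu\nu}P=2\alpha^jP\otimes\alpha^jP$, valid for $P=P_{L,R}$. In units of $2e^2$, the amplitudes are

$$M|x\rangle=(0,\vec A_x),\qquad M|y\rangle=(0,\vec A_y),$$
$$M|0\rangle=-\omega({\rm Re}f,\;i\,{\rm Im}\,\vec g),\qquad iM|z\rangle=\omega({\rm Im}f,\;-i\,{\rm Re}\,\vec g),\tag{9}$$

where $\omega=s/2e^2$ and

$$\vec A_x=vD\hat x-a\beta\,\hat k\times\hat y-i(v'D\hat y+a'\beta\,\hat k\times\hat x),$$
$$\vec A_y=vD\hat y+a\beta\,\hat k\times\hat x+i(v'D\hat x-a'\beta\,\hat k\times\hat y),$$
$$f=S-2\beta k_zT,\qquad\vec g=2T\vec d-\beta S\hat k.\tag{10}$$

With $\zeta=s/(s-m_Z^2)$, the $Z$ width neglected, and the $Z$ couplings $c_V=(I_3-2Q\sin^2\theta_W)/\sin2\theta_W$ and $c_A=I_3/\sin2\theta_W$,

$$v=\tfrac23-\zeta c_V^ec_V^t,\qquad v'=-\zeta c_A^ec_V^t,\qquad a=-\zeta c_A^ec_A^t,\qquad a'=-\zeta c_V^ec_A^t.$$

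Write $R=4M\rho M^\dagger=R_0+2\omega R_1+O(\omega^2)$. In these units the cross section is $(3\pi\alpha^2\beta/s)\langle{\rm tr}R\rangle$, where the brackets denote the average over $\hat k$. If each event is weighted by the measured value of a spin operator $O(\hat k)$, eq. (3) becomes

$$\chi^2={\cal N}\,\frac{\langle{\rm tr}R_1O\rangle^2}{\langle{\rm tr}R_0O^2\rangle},\qquad{\cal N}=\frac{3\beta sL}{16\pi}.\tag{11}$$

For a single nonzero coupling $\epsilon$ we write $\chi^2={\cal N}I\epsilon^2$. For imaginary couplings, $M|z\rangle$ is a singlet and $M|0\rangle$ is a triplet, so they are orthogonal. Putting $d_2=\langle\vec d^{\,2}\rangle=(1+2m^2)/3$, we have

$$\frac{L}{{\cal N}\epsilon^2}(\sigma_z,\sigma_0)=\begin{cases}(1,\ \beta^2),&\epsilon={\rm Im}\,S,\\(4\beta^2/3,\ 4d_2),&\epsilon={\rm Im}\,T.\end{cases}\tag{12}$$

The bound (5) thus favours parallel beam spins for ${\rm Im}\,S$ and antiparallel spins for ${\rm Im}\,T$.

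To approach the bound, we measure the $t$ and $\bar t$ spins separately along a common axis $\vec N(\hat k)$ and use $O_\mp$ as weights. From eqs. (1), (2) and (9),

$${\rm tr}R_1O_-=\vec N\cdot\big(P_+{\rm Im}f\;{\rm Re}\vec A_y-P_-{\rm Re}f\;{\rm Re}\vec A_x\big),$$
$${\rm tr}R_1O_+=P_-{\rm Im}\,\vec g\cdot({\rm Re}\vec A_x\times\vec N)+P_+{\rm Re}\,\vec g\cdot({\rm Re}\vec A_y\times\vec N),$$
$${\rm tr}R_0O_-^2=Q_+|\vec N\cdot\vec A_y|^2+Q_-|\vec N\cdot\vec A_x|^2,$$
$${\rm tr}R_0O_+^2=Q_+|\vec A_y\times\vec N|^2+Q_-|\vec A_x\times\vec N|^2.\tag{13}$$

Let $\Pi={\rm diag}(1,-1,1)$. Under $\hat k\to\Pi\hat k$ we have $\vec A_x\to\Pi\vec A_x^*$, $\vec A_y\to-\Pi\vec A_y^*$, $\vec g\to\Pi\vec g$ and $f\to f$. Every axis used below obeys $\vec N\to-\Pi\vec N$. The terms with real parts of the couplings are then odd, and average to zero. So does ${\rm tr}R_0O_+$, a sum of terms proportional to $\vec N\cdot({\rm Re}\vec A\times{\rm Im}\vec A)$, while ${\rm tr}R_0O_-$ vanishes identically. A nonzero mean therefore signals CP violation at this order, even when $|P_1|\ne|P_2|$.

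For the scalar coupling we take $O_-$ with

$$\vec N=\frac{D^{-1}\hat y}{v+a\beta k_z}.\tag{14}$$

This axis is tied to the beam spins and in general leaves the scattering plane. Since $D^{-1}\hat y-\hat y$ is parallel to $\hat k$, eq. (10) gives exactly

$$\vec N\cdot\vec A_y=1,\qquad\vec N\cdot\vec A_x=-i\,\frac{v'+a'\beta k_z}{v+a\beta k_z}.$$

The amplitude that interferes with the singlet is thus real at every angle. The other amplitude, which only adds noise, contains no photon exchange in its numerator. We find $\langle{\rm tr}R_1O_-\rangle=P_+{\rm Im}\,S$, with no admixture of $T$, and

$$I_S=\frac{(P_1+P_2)^2}{1+P_1P_2+\xi(1-P_1P_2)}.\tag{15}$$

Here, with $\Delta=v'-va'/a$,

$$\xi=\left\langle\left(\frac{v'+a'\beta k_z}{v+a\beta k_z}\right)^2\right\rangle=\frac{a'^2}{a^2}+\frac{a'\Delta}{a^2\beta}\ln\frac{v+a\beta}{v-a\beta}+\frac{\Delta^2}{v^2-a^2\beta^2}.$$

For $P_1=P_2=1$, eq. (15) gives $I_S=2$, which saturates (5) exactly.

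For the tensor coupling we take $O_+$ with $\vec N=D\hat y$. This is one of the principal axes of the QED spin correlation found in ref. [8]. Put $\vec j_x=D\hat y\times(\hat k\times\hat x)$ and $\vec j_y=D\hat y\times(\hat k\times\hat y)$. Since $D\hat x\times D\hat y=\vec d$,

$$\vec A_x\times\vec N=v\vec d+a\beta\vec j_y+ia'\beta\vec j_x,\qquad\vec A_y\times\vec N=-a\beta\vec j_x+i(v'\vec d+a'\beta\vec j_y).$$

The product $\vec d\cdot\vec j_y$ is odd in $\hat k$, and $\hat k\cdot\vec j_y=1-k_y^2$. The other averages needed are

$$J_y=\langle\vec j_y^{\,2}\rangle=\langle(1-\beta^2k_y^2)(1-k_y^2)\rangle=\tfrac23-\tfrac2{15}\beta^2,$$
$$J_x=\langle\vec j_x^{\,2}\rangle=\langle(1-\beta^2k_y^2)(1-k_x^2)-k_z^2\rangle=\tfrac13-\tfrac4{15}\beta^2.$$

It follows that $\langle{\rm tr}R_1O_+\rangle=P_-(2vd_2\,{\rm Im}\,T-\frac23a\beta^2\,{\rm Im}\,S)$, and

$$I_T=\frac{4v^2d_2^2P_-^2}{Q_-[v^2d_2+\beta^2(a^2J_y+a'^2J_x)]+Q_+[v'^2d_2+\beta^2(a^2J_x+a'^2J_y)]}.\tag{16}$$

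The two asymmetries together determine ${\rm Im}\,S$ and ${\rm Im}\,T$ separately.

Like refs. [5,6], eqs. (15) and (16) treat the top spins as ideally measured. An experiment sees only decay products and is subject to (7), so we next include the decays, in the narrow-width approximation.

Let $\hat p$ be the direction of a spin analyser in the parent rest frame, and $\kappa$ its analysing power. Put $\vec h_t=\kappa\hat p$ and $\vec h_{\bar t}=-\bar\kappa\hat{\bar p}$. The event density is ${\rm tr}[R(1+\vec h_t\cdot\vec\sigma_1)(1+\vec h_{\bar t}\cdot\vec\sigma_2)]$ times the two unpolarized decay distributions. These distributions are isotropic. Odd moments of $\vec h$ therefore vanish, and the second moment is $\lambda\delta_{ij}$, where $3\lambda$ is $\kappa^2$ averaged over decay channels.

We use the weights

$$w_\mp=(\vec h_t\mp\vec h_{\bar t})\cdot\hat y.\tag{17}$$

The weight $w_-$, which serves for $S$, is symmetric in the two decays and needs no identification of the top charge. With $\vec N=\hat y$ we have $\mp\sigma_{1y}\sigma_{2y}=2O_\mp^2-1$. The first and second moments of $w_\mp$ are then $2\lambda\,{\rm tr}RO_\mp$ and $2\lambda[(1-\lambda){\rm tr}R+2\lambda\,{\rm tr}RO_\mp^2]$. Eq. (13) gives

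$$\langle{\rm tr}R_1O_-\rangle=\tfrac13P_+\big[v(2+m)\,{\rm Im}\,S-2a\beta^2\,{\rm Im}\,T\big],$$
$$\langle{\rm tr}R_1O_+\rangle=\tfrac23P_-\big[v(1+m+m^2)\,{\rm Im}\,T-a\beta^2\,{\rm Im}\,S\big].$$

For the variances we need $\langle{\rm tr}R_0\rangle=2\Sigma$, $\langle{\rm tr}R_0O_-^2\rangle=U$ and $\langle{\rm tr}R_0O_+^2\rangle=2\Sigma-U$, where

$$\Sigma=\tfrac13(2+m^2)(v^2+v'^2)+\tfrac23\beta^2(a^2+a'^2),$$
$$U=Q_+\big(v^2G+v'^2H+\tfrac13a^2\beta^2\big)+Q_-\big(v^2H+v'^2G+\tfrac13a'^2\beta^2\big).$$

Here $G=\langle D_{yy}^2\rangle=(8+4m+3m^2)/15$ and $H=\langle D_{xy}^2\rangle=(1-m)^2/15$. Hence

$$I_S^{\rm dec}=\frac{\lambda P_+^2v^2(2+m)^2}{9[(1-\lambda)\Sigma+\lambda U]},\qquad I_T^{\rm dec}=\frac{4\lambda P_-^2v^2(1+m+m^2)^2}{9[(1+\lambda)\Sigma-\lambda U]}.\tag{18}$$

For numerical results we take $\sqrt s=500$ GeV, $L=500\ {\rm fb}^{-1}$, $m_t=173$ GeV, $m_Z=91.19$ GeV and $\sin^2\theta_W=0.231$. Then

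$$(v,v',a,a')=(0.6773,\,0.1398,\,0.3639,\,0.0277),\quad\beta=0.7219,\quad\xi=0.0467,\quad\Sigma=0.4415.$$

We adopt the 90% CL criterion $\chi=1.64$ of refs. [2,5] and, as there, assume that all events are reconstructed. The limit and the corresponding scale are

$$\epsilon_{\rm lim}=\frac{1.133\times10^{-3}\ {\rm TeV}^{-2}}{\sqrt I},\qquad\Lambda=\epsilon_{\rm lim}^{-1/2}.$$

Two earlier results check the normalization. For imaginary couplings, the spin-summed interference is ${\rm tr}R_1=-P_-\beta mk_y(v'\,{\rm Im}\,S+2a'\,{\rm Im}\,T)$. This reproduces the magnitude and the coupling combination of ref. [2]. The helicity weight $\vec\sigma_1\cdot\hat k\;{\rm sgn}\,k_y$ with $P_1=P_2=1$ gives $I=v^2m^2/2\Sigma$. The resulting limit on ${\rm Im}\,S$ is $2.27\times10^{-3}\ {\rm TeV}^{-2}$, in agreement with ref. [5].

For polarizations of 80% and 60%, $1-r_0=0.701$. Eq. (12) gives $\eta=0.315$ for $S$ and $0.580$ for $T$, so that $2\sqrt{C_1C_2}=0.756$ and $1.056$. Condition (6) holds in both cases.

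For the decays we take $\kappa=1$ for $e$ and $\mu$ (branching ratio 2/9), $\kappa=0.64$ for hadronic decays [14] (branching ratio 2/3), and $\kappa=0$ for $\tau$. This gives $\lambda=0.165$. Using only $e$ and $\mu$ as analysers gives $\lambda=2/27$. The results are in Table 1.

**Table 1.** 90% CL limits in units of $10^{-3}\ {\rm TeV}^{-2}$, for one coupling at a time and polarizations of 80% and 60%. The first two rows are the fully polarized limits listed in ref. [5], divided by the polarization factor 0.7.

| Method | ${\rm Im}\,S$ | $\Lambda$ (TeV) | ${\rm Im}\,T$ | $\Lambda$ (TeV) |
|---|---|---|---|---|
| Azimuthal asymmetry [2,3] | 23 | 7 | 63 | 4 |
| Ideal top helicity [5] | 3.3 | 17 | 1.7 | 24 |
| Decays, $e$ and $\mu$ only, eq. (18) | 3.29 | 17.4 | 2.05 | 22.1 |
| **Decays, eq. (18)** | **2.24** | **21.1** | **1.40** | **26.7** |
| Bound for covariant measurements, eq. (7) | 1.23 | 28.5 | 0.77 | 36.1 |
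| **Ideal spins, eqs. (15), (16)** | **0.99** | **31.7** | **0.66** | **39.0** |
| Bound for all measurements and orientations, eqs. (5), (6) | 0.97 | 32.1 | 0.60 | 40.7 |

With ideal spins, $I_S=1.303$ and $I_T=2.957$, against upper bounds of $1.364$ and $3.510$. The limits on the couplings are thus within 2.4% and 9% of the best possible. They improve on ref. [5] by factors of 3.3 and 2.6, which correspond to about 11 and 7 times the luminosity.

They also lie beyond the reach of every Parke–Shadmi basis, whatever weights are used. The same holds in the setting of ref. [6], where $P_1=0.8$ and $P_2=0$. There eqs. (15) and (16) give 1.45 and 0.97 in the units of the table, whereas (7) allows no better than 1.62 and 1.10.

The limits from eq. (18) with leptonic and hadronic analysers are stronger than the idealized ones of ref. [5], although they include branching ratios and analysing powers. We do not claim that the weights (17) are optimal. However, by (7), no analysis of the decay products with these beams can raise $\Lambda$ by more than a further factor of about 1.35.

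The same limits hold for the real parts of the couplings. Rotating the $e^-$ spin by $\pi/2$ and the $e^+$ spin by $-\pi/2$ about the beam leaves the subspace $C$ unchanged, and multiplies $\uparrow\downarrow$ and $\downarrow\uparrow$ by $-i$ and $+i$. This is equivalent to multiplying $S$ and $T$ by $-i$, and it interchanges parallel and antiparallel spins.

None of these projections includes radiative corrections, backgrounds or detector effects. They concern direct measurement at a collider. Indirect constraints, notably that on ${\rm Im}\,T$ from the electron electric dipole moment, can be much stronger unless different contributions cancel [2].

In conclusion, the first-order sensitivity to chirality-violating interactions is bounded by eqs. (4), (5) and (7) for any final state, and eq. (6) decides when pure TP maximizes the general bound. In $e^+e^-\to t\bar t$ at 500 GeV, with $500\ {\rm fb}^{-1}$ and polarizations of 80% and 60%, the best reach for a scalar interaction with ideal spin measurement lies between 31.7 and 32.1 TeV. For a tensor interaction it lies between 39.0 and 40.7 TeV. Simple moments of the decay directions separate the two interactions and reach 21 TeV and 27 TeV, compared with 7 TeV and 4 TeV from the azimuthal asymmetry of the top direction.
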